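\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d\times d}}
\newcommand{\Rds}{\mathbb{R}^{d\times d}_{\rm sym}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Wvol}{W_{\rm vol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\EE}{\mathscr E}
\newcommand{\LL}{\mathscr L}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Optimal coercivity for linearization]
{Optimal coercivity conditions for the passage from nonlinear to linearized elasticity}
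\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much coercivity is needed to derive geometrically linear elasticity from nonlinear energies with one or several wells. Earlier results require growth of order $p>1$ away from the wells. We prove that infima and almost minimizers converge, the latter weakly in $LD$, as soon as the rescaled densities are uniformly superlinear. With an extra logarithmic factor the convergence is weak in $W^{1,1}$. Both conditions are also necessary for densities that depend only on the distance from the rotations. In particular, $p=1$ is admissible and no $p<1$ is. The $\Gamma$-convergence itself needs no coercivity at large strains. For compressible nematic elastomers, the critical growth exponent of the volumetric energy is $2/3$.
\end{abstract}
\maketitle

\textsc{MSC (2020): 74G65, 49J45, 74B15, 74B20, 76A15}

\section{Introduction}

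Let a homogeneous hyperelastic body, with reference configuration $\Om\subset\RR^d$ and stored energy density $W_\ep$, be subjected to loads and boundary displacements of size $\ep$. Writing the deformation as $v(x)=x+\ep u(x)$ and dividing the total energy by $\ep^2$, one arrives at
\begin{equation}\label{eq:intro}
\frac1{\ep^2}\int_\Om W_\ep(I+\ep\na u)\,dx-\LL(u),
\end{equation}
where the linear functional $\LL$ is the work of the loads. The dependence of the density on $\ep$ accommodates materials, such as nematic elastomers, whose wells lie at distance of order $\ep$ from $SO(d)$. If $\ep^{-2}W_\ep(I+\ep E)\to V(E)$ for symmetric $E$, the formal limit of \eqref{eq:intro} is $\int_\Om V(e(u))\,dx-\LL(u)$, where $e(u):=\sym\na u$. Whether its relaxation describes the almost minimizers of \eqref{eq:intro} depends on the behavior of $W_\ep$ at large strains, which $V$ does not record.

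Convergence was proved under quadratic coercivity by Dal Maso, Negri and Percivale \cite{DNP} for one well, and by Schmidt \cite{Sch} for several. Agostiniani, Dal Maso and DeSimone \cite{ADD} showed that for one well it suffices to bound the density below by a multiple of $g_p(\dist(\cdot,SO(d)))$ with $1<p\le2$, where
\[
g_p(t):=\min\{t^2,t^p\}.
\]
Agostiniani, Blass and Koumatos \cite[Theorem 2.1]{ABK} obtained the multiwell version, which is the theorem improved here. The theory has since been extended to homogenization \cite{JS14}, incompressible materials \cite{JS21,MaPe} and variable exponents \cite{ACFS}, and a new route to the quadratic case is given in \cite{CDM26}. All these works assume growth with an exponent larger than one. At the exponent one, bounded sets are not weakly compact, and both Korn's inequality and geometric rigidity fail \cite{CFM}.

In this paper we find the exact threshold. There is an evident obstruction. A thin layer with strain $t\,e_1\otimes e_1$ produces a unit jump of $u$ at the cost $\ep^{-2}W_\ep(I+\ep t\,e_1\otimes e_1)/t$ per unit area. If this ratio stays bounded along some sequence $\ep\to0$, $t\to\infty$, the body can open cracks at finite cost. Theorem \ref{thm:main} shows that excluding linear growth of this kind, in all directions, is enough. Almost minimizers then converge weakly in the space $LD$ of displacements with integrable strain. Convergence in $W^{1,1}$ has a second sharp threshold, which is larger by a logarithmic factor. An $\ep$-independent bound with $p=1$ lies above both thresholds.

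The proof differs from that of \cite{ABK} in two ways. Compactness comes from an $L^1$ comparison of the linear and nonlinear strains, which remains valid when $\na u$ cannot be estimated in $L^1$. The lower bound uses only the weak compactness of the strains. Several ingredients are borrowed. The rigidity estimate with $g_1$ growth is due to M\"uller and Palombaro \cite{MP} and rests on \cite{FJM}. For bi-Lipschitz maps, integral estimates in terms of the nonlinear strain go back to Kohn \cite{Kohn}. Removing concentrations by truncation and singular integrals is an idea from \cite{FMP,Kr}, and equiintegrable replacements were used for linearization in \cite{JS14}. The logarithmic counterexample adapts a laminate of Conti, Faraco and Maggi \cite{CFM}.

Section \ref{sec:main} contains the statements and Section \ref{sec:nem} the application to nematic elastomers. The main results are proved in Section \ref{sec:proofs}. Section \ref{sec:strong} shows that recovery sequences do not concentrate, which settles a point left open in \cite[Section 5]{ABK}. The results quoted from the literature are stated in the Appendix as (A1)--(A7).

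\section{Main results}\label{sec:main}

Let $d\ge2$, let $\Om\subset\RR^d$ be a bounded connected Lipschitz domain, and let $\pa_D\Om\subseteq\pa\Om$ have positive surface measure. Fix $h\in W^{1,\infty}(\Om,\RR^d)$, and let $W^{1,p}_h$ be the set of $u\in W^{1,p}(\Om,\RR^d)$ whose trace equals $h$ on $\pa_D\Om$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, and
\[
LD:=\{u\in L^1(\Om,\RR^d):e(u)\in L^1(\Om,\Rds)\},\qquad \|u\|_{LD}:=\|u\|_1+\|e(u)\|_1 .
\]
The positive constants $c,C$ may change from line to line and never depend on $\ep$. The rescaled density and the rescaled nonlinear strain are
\[
f_\ep(F):=\frac{W_\ep(I+\ep F)}{\ep^2},\qquad
\delta_\ep(F):=\frac{\dist(I+\ep F,SO(d))}{\ep}.
\]
The following hypotheses are in force throughout, for some $1<q<\infty$.
\begin{itemize}
\item[(H1)] $W_\ep:\Rd\to[0,\infty]$ is Borel measurable and frame-indifferent.
\item[(H2)] $f_\ep\to V$ uniformly on compact subsets of $\Rds$, where $V$ is continuous and $c|E|^q-C\le V(E)\le C(1+|E|^q)$.
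\item[(H3)] $W^{1,\infty}_h$ is dense in $W^{1,q}_h$.
\end{itemize}
Set $f(F):=V(\sym F)$. By polar decomposition, (H1) and (H2) imply that $f_\ep\to f$ uniformly on compact subsets of $\Rd$. No assumption is made on the wells.

Hypothesis (H3) holds if $\pa_D\Om=\pa\Om$. For $q=2$ it holds whenever $\pa_D\Om$ has Lipschitz boundary in $\pa\Om$ \cite[Proposition A.2]{ADD}. The assumptions of \cite[Theorem 2.1]{ABK} imply (H1)--(H3) with $q=2$ and, in addition,
\begin{equation}\label{eq:gp}
W_\ep(F)\ge c\,g_p(\dist(F,SO(d)))-C\ep^2
\end{equation}
with $1<p\le2$.

Let $X$ be either $LD$ or $W^{1,p}(\Om,\RR^d)$ with $1\le p\le q$. For $u\in X$ define
\[
\EE_\ep(u):=\int_\Om f_\ep(\na u)\,dx\ \text{ if }u\in W^{1,1}_h,\qquad
\overline\EE(u):=\int_\Om f^{qc}(\na u)\,dx\ \text{ if }u\in W^{1,q}_h,
\]
and let both functionals be $+\infty$ otherwise. Here $f^{qc}$ is the quasiconvex envelope of $f$. For a load $\LL\in X^*$ put
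\[
m_\ep(\LL):=\inf_X(\EE_\ep-\LL),\qquad m(\LL):=\min_X(\overline\EE-\LL).
\]
The minimum exists by (A2) and (A6), because $f^{qc}(F)\ge c|\sym F|^q-C$. The space $LD^*$ contains all body forces in $L^d(\Om)$ and all tractions in $L^\infty(\pa\Om)$.

We say that \emph{linearization holds in $X$} if the following is true for every $\LL\in X^*$. First, $m_\ep(\LL)\to m(\LL)$. Second, whenever $\ep_j\to0$ and $\EE_{\ep_j}(u_j)-\LL(u_j)-m_{\ep_j}(\LL)\to0$, a subsequence of $\{u_j\}$ converges weakly in $X$ to a minimizer $u$ of $\overline\EE-\LL$. In these terms, \cite[Theorem 2.1]{ABK} states that linearization holds in $W^{1,p}$ under its assumptions, for $1<p\le2$.

We replace \eqref{eq:gp} by one of two conditions. Let
\[
\ell_\ep(t):=t\log\big(e+\min\{t,1/\ep\}\big).
\]
\begin{itemize}
\item[(C)] For every $M>0$ there are $T,\ep_0>0$ such that $f_\ep(F)\ge M\delta_\ep(F)$ whenever $\delta_\ep(F)\ge T$ and $\ep<\ep_0$.
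\item[(C$_{\log}$)] The same holds with $M\ell_\ep(\delta_\ep(F))$ in place of $M\delta_\ep(F)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(i)] If {\rm(C)} holds, then linearization holds in $X=LD$.
\item[(ii)] If {\rm(C$_{\log}$)} holds, then linearization holds in $X=W^{1,1}$.
\end{itemize}
In both cases the subsequence of almost minimizers can be chosen so that $u_j-w_j\to0$ strongly in $X$ for some $w_j\wto u$ in $W^{1,q}$.

Conversely, let $\pa_D\Om=\pa\Om$ and $W_\ep=\omega_\ep(\dist(\cdot,SO(d)))$, with continuous functions $\omega_\ep:[0,\infty)\to[0,\infty)$.
\begin{itemize}
\item[(iii)] If {\rm(C)} fails, there is a linear datum $h$ such that $\liminf_{\ep\to0}m_\ep(0)<m(0)$ for every choice of $X$.
\item[(iv)] If {\rm(C$_{\log}$)} fails and $X=W^{1,1}$, there are a linear datum $h$ and a load $\LL\in X^*$ such that $\liminf_{\ep\to0}m_\ep(\LL)=-\infty$.
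\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:p}
If \eqref{eq:gp} holds with $p=1$, then linearization holds in $W^{1,1}$. If $0<p<1$ and $W_\ep=g_p(\dist(\cdot,SO(d)))$, then the conclusion of Theorem \ref{thm:main}{\rm(iii)} holds.
\end{corollary}

\begin{proof}
Write $t=\delta_\ep(F)$. In the first case $f_\ep(F)\ge c\,t\min\{t,1/\ep\}-C$, which implies (C$_{\log}$). In the second case $f_\ep(F)/t\to0$ as $t\to\infty$ for each $\ep$, so (C) fails.
\end{proof}

\begin{remark}
The two thresholds are different. With $D:=\dist(F,SO(d))$ and $\sigma_\ep>0$, let $W_\ep(F)=\min\{D^2,1+\sigma_\ep D\}$. Linearization holds in $LD$ for all boundary data if and only if $\sigma_\ep/\ep\to\infty$. It holds in $W^{1,1}$ for all boundary data if and only if $\sigma_\ep/(\ep|\log\ep|)\to\infty$.
\end{remark}

Theorem \ref{thm:main} rests on the next two results, which assume no coercivity beyond (H2).

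\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Assume {\rm(H1)--(H3)} and let $\ep_j\to0$. If $u_j\wto u$ in $X$, then $\liminf_j\EE_{\ep_j}(u_j)\ge\overline\EE(u)$. For every $u\in W^{1,q}_h$ there are $u_j\in W^{1,\infty}_h$ such that $u_j\wto u$ in $W^{1,q}$ and $\EE_{\ep_j}(u_j)\to\overline\EE(u)$.
\end{theorem}

\begin{theorem}[Characterization]\label{thm:char}
Under {\rm(H1)--(H3)}, the following are equivalent.
\begin{itemize}
\item[(a)] Linearization holds in $X$.
\item[(b)] $m_\ep(\LL)\to m(\LL)$ for every $\LL\in X^*$.
\item[(c)] If $\LL\in X^*$, $\ep_j\to0$ and $\sup_j(\EE_{\ep_j}(u_j)-\LL(u_j))<\infty$, then $\{u_j\}$ has a weakly convergent subsequence in $X$.
\end{itemize}
\end{theorem}

\begin{remark}
The necessity of (C) and (C$_{\log}$) is asserted only for densities depending on the distance from $SO(d)$. For a general density the exact criterion is (c), which is not pointwise. We do not identify the limit when (C) fails. The two-sided bound on $V$ is kept from \cite{ABK}, now with an arbitrary exponent. Remark \ref{rem:gap} shows that its two exponents cannot be allowed to differ.
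\end{remark}

\section{Application to nematic elastomers}\label{sec:nem}

Let $d=3$ and $\mu>0$. Let $\Wvol\in C^2(0,\infty)$ be nonnegative and vanish only at $1$, with $\Wvol''(1)>0$ and $\Wvol(t)\to\infty$ as $t\to0^+$. The compressible model of \cite{DeTe}, in the regime studied in \cite[Section 3]{ABK}, is
\begin{gather*}
W_\ep(F):=\min_{|n|=1}W_0(L_{n,\ep}^{-1/2}F),\qquad
L_{n,\ep}:=(1+\ep)^2n\otimes n+(1+\ep)^{-1}(I-n\otimes n),\\
W_0(G):=\frac\mu2\Big(\frac{|G|^2}{(\det G)^{2/3}}-3\Big)+\Wvol(\det G)\quad\text{if }\det G>0,
\end{gather*}
with $W_0(G):=+\infty$ if $\det G\le0$. Put $U_n:=\frac12(3n\otimes n-I)$. Uniformly in $n$ and for bounded $E$, we have $L_{n,\ep}^{-1/2}(I+\ep E)=I+\ep(E-U_n)+O(\ep^2)$. Expanding $W_0$ at $I$ gives (H2) with $q=2$ and, as in \cite{ABK},
\[
V(E)=\mu\min_{|n|=1}\big|E-\tfrac13(\tr E)I-U_n\big|^2+\tfrac12\Wvol''(1)(\tr E)^2 .
\]
In \cite{ABK} it is assumed that $\Wvol(t)\ge ct^2$ for large $t$, and the argument there adapts to any exponent larger than $2/3$. We show that the endpoint is admissible and cannot be lowered.

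\begin{theorem}\label{thm:nem}
Let $X=W^{1,1}$.
\begin{itemize}
\item[(i)] If $\liminf_{t\to\infty}t^{-2/3}\Wvol(t)>0$, then linearization holds in $X$.
\item[(ii)] Suppose that $\Wvol(t)=o(t^{2/3})$ as $t\to\infty$ and $\Wvol(t)=O(t^{-1/2})$ as $t\to0$. If $\pa_D\Om=\pa\Om$ and $h(x)=sx_1e_1$ with $s$ large, then $\limsup_{\ep\to0}m_\ep(0)<m(0)$.
\end{itemize}
\end{theorem}

Part (ii) covers the common choice $\Wvol(t)=(\log t)^2$. Its competitors have positive Jacobian almost everywhere, but they are neither continuous nor injective. It therefore says nothing about problems with an injectivity constraint.

\begin{proof}
(i) We have $\Wvol(J)\ge cJ^{2/3}-C$ for all $J>0$. With $J=\det G$, it follows that
\[
W_0(G)\ge c\big(|G|^2J^{-2/3}+J^{2/3}\big)-C\ge 2c|G|-C.
\]
Moreover, $W_0$ is lower semicontinuous, positive off $SO(3)$, and bounded below by $c\dist^2(\cdot,SO(3))$ near $SO(3)$. Hence $W_0\ge c\,g_1(\dist(\cdot,SO(3)))$. Since
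\[
\dist(F,SO(3))\le C\dist(L_{n,\ep}^{-1/2}F,SO(3))+C\ep,
\]
condition \eqref{eq:gp} holds with $p=1$, and Corollary \ref{cor:p} applies.

(ii) Let $A_t:=\diag(t,1,1)$ and $\varrho(x_1):=1-|x_1|$, and consider the double cone $\mathcal C:=\{(x_1,x')\in\RR\times\RR^2:|x'|<\varrho(x_1)\}$. We claim that for every $\kappa>0$ and every large $t$ there is $\Psi\in W^{1,1}(\mathcal C,\RR^3)$ with trace $A_tx$ such that
\begin{equation}\label{eq:cone}
\fint_{\mathcal C}W_\ep(\na\Psi)\,dx\le\kappa t\qquad\text{for all }\ep\le1 .
\end{equation}
Take $1\le\lambda\le t$ and $t\ge2$, and put $r_0:=1-1/t$ and $\sigma:=\lambda^{3/4}t^{1/4}\in[1,t]$. On the unit disk define, in polar coordinates,
\[
\psi(r,\theta):=\begin{cases}
t(r-r_0)(\cos\theta,\sin\theta),& r_0\le r\le1,\\
\sigma(r_0-r)(\cos\theta,-\sin\theta),&0<r<r_0 .
\end{cases}
\]
Set $\Psi(x):=(tx_1,\varrho(x_1)\psi(y))$, where $y:=x'/\varrho(x_1)$. Then $\Psi$ is bounded, locally Lipschitz off the axis, and equal to $A_tx$ on the lateral boundary. Since $|\psi(y)|+|\na\psi(y)y|\le2t$, we have $|\na\Psi|\le Ct/r$ with $r=|y|$. Thus $\Psi\in W^{1,1}$. The gradient is block triangular, so $J:=\det\na\Psi=t\det\na\psi(y)$, that is,
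\[
J=t^3\,\frac{r-r_0}{r}\quad(r>r_0),\qquad
J=(\lambda t)^{3/2}\,\frac{r_0-r}{r}\quad(r<r_0).
\]
The average over $\mathcal C$ of a function of $y$ equals its average over the disk. Integrating separately over $\{r<r_0\}$ and $\{r>r_0\}$, we obtain
\[
\fint_{\mathcal C}\frac{|\na\Psi|^2}{J^{2/3}}\le \frac{Ct}\lambda+Ct^{-1/3},\qquad
\fint_{\mathcal C}J^{2/3}\le C\lambda t+Ct^{1/3},\qquad
\fint_{\mathcal C}J^{-1/2}\le C.
\]
By hypothesis $\Wvol(J)\le\lambda^{-2}J^{2/3}+C_\lambda(1+J^{-1/2})$. The left side of \eqref{eq:cone} is therefore at most $Ct/\lambda+Ct^{1/3}+C_\lambda$. Choosing first $\lambda$ and then $t$ large proves the claim.

For small $\ep$, take $\kappa=\ep^2$ and $t\ge2$ as in the claim, with $\tau:=(t-1)/\ep>s$. Let $u$ and $U$ be given by Lemma \ref{lem:slab} below. On $U$ the deformation $x+\ep u(x)$ is locally affine with gradient $A_t$. Cover $U$, up to a null set, by countably many disjoint translated and dilated copies of $\mathcal C$. On each copy replace the deformation by the corresponding copy of $\Psi$. The new deformation is in $W^{1,1}$ and has the same trace. Its rescaled energy on $U$ is at most $\ep^{-2}\kappa t|U|\le4s\ep|\Om|$. Hence $\limsup_\ep m_\ep(0)\le(V(0)+1)|\Om|$, while $m(0)\ge(cs^2-C)|\Om|$ by Lemma \ref{lem:slab}.
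\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We shall often use that $g_p(a+b)\le4(g_p(a)+g_p(b))$, and that an equiintegrable sequence which tends to zero in measure tends to zero in $L^1$.

\subsection{The $\Gamma$-limit}

\begin{lemma}\label{lem:dec}
Let $\ep_j\to0$, $\sup_j\EE_{\ep_j}(u_j)<\infty$, and $u_j\wto u$ in $LD$. Then $u\in W^{1,q}_h$. Moreover, along a subsequence there are $w_j\wto u$ in $W^{1,q}$ such that $\{|\na w_j|^q\}$ is equiintegrable, $\na u_j-\na w_j\to0$ in measure, and $u_j-w_j\to0$ strongly in $LD$.
\end{lemma}

\begin{proof}
By (A1), $u_j\to u$ in $L^1$ and $u=h$ on $\pa_D\Om$. By the Dunford--Pettis theorem, $\{e(u_j)\}$ is equiintegrable. Let $\mathcal T$ be the singular integral operator of (A4).

\emph{Step 1. Splitting the strain.} For $\phi\in C_c^\infty(\Om)$, the sequence $\na(\phi u_j)=\mathcal Te(\phi u_j)$ is bounded in weak $L^1$. Taking $\phi=1$ outside a set of small measure, we see that
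\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\sup_j|\{|\na u_j|>K\}|=0 .
\end{equation}
For fixed $K$ and large $j$, (H2) gives $|e(u_j)|^q\le C(1+f_{\ep_j}(\na u_j))$ on $\{|\na u_j|\le K\}$, with $C$ independent of $K$. Hence there is $C_0$ such that, for all $T$ and $K$,
\[
\limsup_j\int_{\{|e(u_j)|\le T\}}|e(u_j)|^q\,dx\le C_0+T^q\sup_j|\{|\na u_j|>K\}| .
\]
By \eqref{eq:tight} the last term can be dropped. Thus, if $T_j\to\infty$ slowly enough, $a_j:=e(u_j)1_{\{|e(u_j)|\le T_j\}}$ is bounded in $L^q$. By equiintegrability, $b_j:=e(u_j)-a_j\to0$ in $L^1$. It follows that $a_j\wto e(u)$ in $L^q$, and $u\in W^{1,q}_h$ by (A2).

\emph{Step 2. Splitting the gradient.} Choose $\phi_j\in C_c^\infty(\Om,[0,1])$ such that $|\{\phi_j\ne1\}\cap\Om|\to0$ and $\|\na\phi_j\|_\infty\|u_j-u\|_1\to0$. Put $y_j:=\phi_j(u_j-u)$, extended by zero. Then $e(y_j)=a_j'+b_j'$, where
\begin{align*}
a_j'&:=\phi_j(a_j-e(u))\wto0&&\text{in }L^q(\RR^d),\\
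b_j'&:=\phi_jb_j+\sym((u_j-u)\otimes\na\phi_j)\to0&&\text{in }L^1(\RR^d).
\end{align*}
By (A4), $\na y_j=\mathcal Ta_j'+\mathcal Tb_j'$ and $\mathcal Tb_j'\to0$ in measure. Also by (A4), $\mathcal Ta_j'=\na z_j$ for some $z_j$ with zero mean on $\Om$, and $z_j\wto0$ in $W^{1,q}(\Om,\RR^d)$. Hence $\na u_j-\na(u+z_j)\to0$ in measure on $\Om$.

Applying (A5) to $u+z_j$ gives $w_j$ with the first three properties. Finally, $e(u_j-w_j)$ is equiintegrable and tends to zero in measure, so $u_j-w_j\to0$ in $LD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Weak convergence in $X$ implies weak convergence in $LD$. For the lower bound we may assume that $\EE_{\ep_j}(u_j)$ has a finite limit, and take $w_j$ from Lemma \ref{lem:dec}. Set
\begin{equation}\label{eq:rj}
r_j:=f_{\ep_j}(\na u_j)-f(\na w_j).
\end{equation}
The gradients $\na w_j$ are bounded in $L^q$, $\na u_j-\na w_j\to0$ in measure, and $f_\ep$ converges locally uniformly to the continuous function $f$. Therefore $r_j\to0$ in measure. The negative part of $r_j$ is at most $C(1+|\na w_j|^q)$, so it tends to zero in $L^1$. By (A6),
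\[
\lim_j\EE_{\ep_j}(u_j)\ge\liminf_j\int_\Om f(\na w_j)\,dx\ge\overline\EE(u).
\]

Now let $u\in W^{1,q}_h$. By (A6) there are $y_k\in W^{1,q}_h$ with $y_k\to u$ in $L^q$ and $\int_\Om f(\na y_k)\,dx\to\overline\EE(u)$. By (H2) and (A2), $y_k\wto u$ in $W^{1,q}$. The functional $\int_\Om f(\na\,\cdot)\,dx$ is strongly continuous on $W^{1,q}$, so by (H3) we may take $y_k\in W^{1,\infty}_h$. Then $\EE_{\ep_j}(y_k)\to\int_\Om f(\na y_k)\,dx$ for each $k$. It remains to set $u_j:=y_{k(j)}$, with $k(j)\to\infty$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Clearly (a) implies (b).

Assume (c). Theorem \ref{thm:gamma} gives $\limsup_\ep m_\ep(\LL)\le m(\LL)$. Let $\ep_j\to0$, and let $u_j$ be any sequence with
\[
\EE_{\ep_j}(u_j)-\LL(u_j)\le\max\{m_{\ep_j}(\LL),-j\}+o(1).
\]
By (c), a subsequence converges weakly in $X$ to some $u$. Along it,
\[
m(\LL)\le\overline\EE(u)-\LL(u)\le\liminf_j\max\{m_{\ep_j}(\LL),-j\}\le m(\LL).
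\]
So $u$ is a minimizer and $m_{\ep_j}(\LL)\to m(\LL)$ along the subsequence. Since $\{\ep_j\}$ was arbitrary, (a) follows.

Assume (b), and let $\EE_{\ep_j}(u_j)-\LL(u_j)\le C_0$. For every $\Lambda\in X^*$ we have $m_{\ep_j}(\LL+\Lambda)\le C_0-\Lambda(u_j)$, and so
\begin{equation}\label{eq:dual}
\limsup_j\Lambda(u_j)\le C_0-m(\LL+\Lambda)<\infty .
\end{equation}
By the uniform boundedness principle, $\{u_j\}$ is bounded in $X$. This proves (c) when $X$ is reflexive.

In the two remaining cases, let $\mathcal Du:=e(u)$ if $X=LD$ and $\mathcal Du:=\na u$ if $X=W^{1,1}$. Take $\Lambda(u)=\int_\Om\Sigma:\mathcal Du\,dx$ with $\Sigma\in L^\infty$. By (A2), $\overline\EE(u)\ge c\|u\|_{W^{1,q}}^q-C$. Hence the right side of \eqref{eq:dual} is at most $C(1+\|\Sigma\|_{q'}^{q'})$, where $q'=q/(q-1)$. By homogeneity, every weak$^*$ cluster point $\xi$ of $\{\mathcal Du_j\}$ in $(L^\infty)^*$ satisfies $|\xi(\Sigma)|\le C\|\Sigma\|_{q'}$. It is therefore represented by a function in $L^q\subset L^1$. This means that $\{\mathcal Du_j\}$ is relatively weakly compact in $L^1$. The Eberlein--\v Smulian theorem and (A1) now give (c).
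\end{proof}

\subsection{Compactness}

Put $\gamma_\ep(t):=g_1(\ep t)/\ep=\min\{t,\ep t^2\}$. For every $F\in\Rd$,
\begin{equation}\label{eq:point}
\big||\sym F|-\delta_\ep(F)\big|\le C\gamma_\ep(|F|).
\end{equation}
For $\ep|F|\le1/2$ this follows by expanding $\sqrt{(I+\ep F)^T(I+\ep F)}$. For $\ep|F|>1/2$ it holds because both terms on the left lie in $[0,|F|]$.

\begin{lemma}\label{lem:rig}
Let $0<\ep\le1/2$, $u\in W^{1,1}_h$ and $\delta:=\delta_\ep(\na u)$. There is a Lipschitz map $\tilde u$ with $|\na\tilde u|\le C/\ep$ such that, for $N:=\{u\ne\tilde u\}$ and $1\le p\le2$,
\begin{equation}\label{eq:trunc}
|N|+\int_\Om|\ep\na u-\ep\na\tilde u|^p\,dx\le C\int_{\{\ep\delta\ge1\}}(\ep\delta)^p\,dx .
\end{equation}
Moreover,
\begin{equation}\label{eq:strain}
\int_\Om\gamma_\ep(|\na u|)\,dx+\int_\Om\big||e(u)|-\delta\big|\,dx\le C\ep+C\int_\Om\gamma_\ep(\delta)\,dx .
\end{equation}
\end{lemma}

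\begin{proof}
Let $v(x):=x+\ep u(x)$, and let $\tilde v(x)=x+\ep\tilde u(x)$ be its Lipschitz truncation from (A3) at the level $2\sqrt d$. Where $|\na v|>2\sqrt d$ we have $\ep\delta\ge|\na v|/2\ge1$. This gives the bound on $|N|$. The rest of \eqref{eq:trunc} follows because $|\na v-\na\tilde v|\le(C+\ep\delta)1_N$.

Set $J:=\int_\Om g_1(\ep\delta)\,dx$. Since $\na\tilde v$ is bounded, \eqref{eq:trunc} yields $\int_\Om\dist^2(\na\tilde v,SO(d))\,dx\le CJ$. By (A3) there is $R\in SO(d)$ with $\|\na\tilde v-R\|_2^2\le CJ$. Using \eqref{eq:trunc} again, we recover the estimate of \cite[Proposition 2.3]{MP}:
\begin{equation}\label{eq:MP}
\int_\Om g_1(|\na v-R|)\,dx\le4\|\na\tilde v-R\|_2^2+4\|\na v-\na\tilde v\|_1\le CJ.
\end{equation}

We compare $R$ with $I$ as in \cite{DNP}. By \eqref{eq:MP}, $\|\na v-R\|_1\le C(\sqrt J+J)$. The Poincar\'e and trace inequalities, together with the boundary condition, give
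\[
\min_{b\in\RR^d}\|(R-I)x-b\|_{L^1(\pa_D\Om)}\le C(\sqrt J+J+\ep).
\]
The left side is a seminorm of $R-I$. This seminorm is positive on matrices of rank at least two, since $\pa_D\Om$ has positive surface measure. Now $R-I$ lies in the closed cone of matrices whose two largest singular values coincide. On this cone the seminorm is equivalent to the norm, by compactness. As $|R-I|\le C$, we conclude that $|R-I|^2\le C(J+\ep^2)$.

Hence $\int_\Om g_1(\ep|\na u|)\,dx\le C(J+\ep^2)$. Dividing by $\ep$ and using \eqref{eq:point} proves \eqref{eq:strain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
We verify condition (c) of Theorem \ref{thm:char}. Let $\EE_{\ep_j}(u_j)-\LL(u_j)\le C_0$, and put $\delta_j:=\delta_{\ep_j}(\na u_j)$. Given $M$, let $T$ be as in (C). For large $j$,
\begin{equation}\label{eq:tail}
\int_{\{\delta_j\ge T\}}\delta_j\,dx\le\frac{\EE_{\ep_j}(u_j)}M .
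\end{equation}
By (A1) and \eqref{eq:strain},
\begin{equation}\label{eq:LDbound}
\|u_j\|_{LD}\le C(1+\|\delta_j\|_1)\le C\big(1+T+M^{-1}\EE_{\ep_j}(u_j)\big),
\end{equation}
with $C$ independent of $M$. Taking $M>2C\|\LL\|$ shows that the energies $\EE_{\ep_j}(u_j)$ and the norms $\|u_j\|_{LD}$ are bounded.

Since $M$ is arbitrary, \eqref{eq:tail} now shows that $\{\delta_j\}$ is equiintegrable. It also gives $\int_\Om\gamma_{\ep_j}(\delta_j)\,dx\le\ep_jT^2|\Om|+C/M$ for large $j$, so that
\begin{equation}\label{eq:small}
\int_\Om\gamma_{\ep_j}(\delta_j)\,dx\to0 .
\end{equation}
By \eqref{eq:strain}, $|e(u_j)|-\delta_j\to0$ in $L^1$. Thus $\{e(u_j)\}$ is equiintegrable, and a subsequence of $\{u_j\}$ converges weakly in $LD$. The maps $w_j$ are those of Lemma \ref{lem:dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Let $A(t):=t\log(e+t)$, and note that $A(a+b)\le C(A(a)+A(b))$.

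\emph{Step 1. An estimate in $W^{1,1}$.} Let $u$, $\delta$, $\tilde u$ and $N$ be as in Lemma \ref{lem:rig}. Off $N$ we have $\delta\le|\na u|\le C/\ep$, and $|e(\tilde u)|\le\delta+C\gamma_\ep(|\na u|)$ by \eqref{eq:point}. On $N$ we have $|e(\tilde u)|\le C/\ep$. Hence
\begin{equation}\label{eq:LlogL}
A(|e(\tilde u)|)\le C\ell_\ep(\delta)+\rho,\qquad
\rho:=C|\log\ep|\big(\gamma_\ep(|\na u|)+\ep^{-1}1_N\big).
\end{equation}
Since $t/\log(e+t)$ is increasing, $|\log\ep|\,\gamma_\ep\le\ell_\ep$. So \eqref{eq:trunc} with $p=1$ and \eqref{eq:strain} give, for every $T\ge0$,
\begin{equation}\label{eq:rho}
\|\rho\|_1+\|\na u-\na\tilde u\|_1\le C\ep|\log\ep|(1+T^2)+C\int_{\{\delta\ge T\}}\ell_\ep(\delta)\,dx .
\end{equation}
Take $T=0$ and apply the $L\log L$ Korn inequality of (A2) to $\tilde u$. We obtain a skew-symmetric $S$ with $\|\na u-S\|_1\le C(1+\int_\Om\ell_\ep(\delta)\,dx)$. Integrating $\na u$ against a fixed cut-off function shows that $|S|\le C(\|\na u-S\|_1+\|u\|_1)$. Together with the first inequality in \eqref{eq:LDbound}, this yields
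\begin{equation}\label{eq:W11}
\|u\|_{W^{1,1}}\le C\Big(1+\int_\Om\ell_\ep(\delta)\,dx\Big).
\end{equation}

\emph{Step 2. Weak compactness.} Let $\LL\in(W^{1,1})^*$ and $\EE_{\ep_j}(u_j)-\LL(u_j)\le C_0$. By (C$_{\log}$), estimate \eqref{eq:tail} holds with the integrand $\ell_{\ep_j}(\delta_j)$. Arguing as in part (i), with \eqref{eq:W11} in place of \eqref{eq:LDbound}, we find that the energies are bounded and that $\{\ell_{\ep_j}(\delta_j)\}$ is equiintegrable. Then \eqref{eq:rho} shows that $\rho_j\to0$ and $\na u_j-\na\tilde u_j\to0$ in $L^1$.

Condition (C$_{\log}$) implies (C). So, by the proof of (i) with zero load, a subsequence converges weakly in $LD$ to some $u$. Let $w_j$ be given by Lemma \ref{lem:dec}. Then $\na(\tilde u_j-w_j)\to0$ in measure. By \eqref{eq:LlogL}, the sequence $A(|e(\tilde u_j-w_j)|)$ is equiintegrable, and hence tends to zero in $L^1$.

By (A2) there are matrices $S_j$ with $\|\na(\tilde u_j-w_j)-S_j\|_1\to0$. Convergence in measure forces $S_j\to0$. Therefore $u_j-w_j\to0$ strongly in $W^{1,1}$, and $u_j\wto u$ in $W^{1,1}$. Theorem \ref{thm:char} completes the proof.
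\end{proof}

\subsection{Optimality}

\begin{lemma}\label{lem:slab}
Let $\pa_D\Om=\pa\Om$ and $h(x)=sx_1e_1$ with $s>0$. Then $m(0)\ge(cs^q-C)|\Om|$. If $\ep$ is small, depending on $s$, then for every $\tau>s$ there are $u\in W^{1,\infty}_h$ and an open set $U\subset\Om$ such that
\[
\na u=\tau e_1\otimes e_1\text{ in }U,\qquad |U|\le\frac{2s}\tau|\Om|,\qquad
\int_{\Om\setminus U}f_\ep(\na u)\,dx\le(V(0)+1)|\Om| .
\]
\end{lemma}

\begin{proof}
The bound on $m(0)$ is Jensen's inequality. Let $\zeta$ be a continuous periodic sawtooth function with minimum $0$. Let its slopes be $\tau-s$ and $-s$, taken on the fractions $s/\tau$ and $1-s/\tau$ of a period. Set
\[
u(x):=h(x)+\min\{\zeta(x_1),\dist(x,\pa\Om)\}\,e_1 ,
\]
and let $U$ be the set where $\zeta(x_1)<\dist(x,\pa\Om)$ and $\zeta'(x_1)=\tau-s$. Outside $U$ we have $\na u=0$, except on a boundary layer where $|\na u|\le s+1$. The measure of this layer tends to zero with the period. The assertions follow from (H2) when the period is small.
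\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(iii)} and {\rm(iv)}]
Write $f_\ep=\hat\omega_\ep\circ\delta_\ep$, where $\hat\omega_\ep(t):=\ep^{-2}\omega_\ep(\ep t)$. Since $\delta_\ep(te_1\otimes e_1)=t$ for $t\ge0$, (H2) shows that $\hat\omega_\ep$ is bounded on each bounded set, uniformly for small $\ep$.

(iii) If (C) fails, there are $M$, $\ep_j\to0$ and $t_j\to\infty$ with $\hat\omega_{\ep_j}(t_j)\le Mt_j$. Lemma \ref{lem:slab} with $\tau=t_j$ gives $m_{\ep_j}(0)\le(V(0)+1+2Ms)|\Om|$ for large $j$. For large $s$ this bound is smaller than $m(0)$.

(iv) If (C$_{\log}$) fails, there are $M$, $\ep_j\to0$ and $t_j\to\infty$ such that
\[
\hat\omega_{\ep_j}(t_j)\le Mt_j\log\tau_j,\qquad \tau_j:=\min\{t_j,1/\ep_j\}\to\infty .
\]
Write $[x,y]:=x\,e_1\otimes e_2+y\,e_2\otimes e_1$, and let $h$ be linear with gradient $[1,1]$. Following \cite{CFM}, we use the rank-one splittings
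\[
[b,b]=\tfrac13[b,-b]+\tfrac23[b,2b],\qquad [b,2b]=\tfrac14[-2b,2b]+\tfrac34[2b,2b].
\]
Let $n:=\lfloor\frac12\log_2\tau_j\rfloor$ and $a:=2^n\le\sqrt{\tau_j}$. Starting from $[1,1]$, apply both splittings for $b=1,2,\dots,2^{n-1}$. This leaves the mass $1/a$ at $[a,a]$, and the rest on skew-symmetric matrices.

For large $j$ we have $\delta_{\ep_j}([a,a])\le\sqrt2a<t_j$. By continuity there is $y>a$ with $\delta_{\ep_j}([a,y])=t_j$, and necessarily $t_j\le\sqrt2y$. Split once more:
\[
[a,a]=(1-\theta)[a,-a]+\theta[a,y],\qquad\theta=\frac{2a}{a+y}.
\]
The resulting laminate $\nu_j$ has mass $\theta/a\le3/t_j$ at $[a,y]$. All its other atoms are skew-symmetric, with norm at most $\sqrt{2\tau_j}$. At these atoms $\delta_{\ep_j}\le C\ep_j\tau_j\le C$, by \eqref{eq:point}. The atom $[2^k,-2^k]$ has mass at least $2^{-k}/3$ for $0\le k<n$. Hence
\begin{equation}\label{eq:lam}
\int f_{\ep_j}\,d\nu_j\le C+3M\log\tau_j,\qquad\int|F|\,d\nu_j(F)\ge\frac n3\ge c\log\tau_j .
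\end{equation}

Fix disjoint cubes $Q_j\subset\Om$, and replace $(\ep_j,t_j)$ by a subsequence such that $|Q_j|\log\tau_j\to\infty$. By (A7) there is a Lipschitz map $u_j$, equal to $h$ outside $Q_j$, such that the averages of $f_{\ep_j}(\na u_j)$ and $|\na u_j|$ over $Q_j$ satisfy the bounds \eqref{eq:lam}, with different constants $c,C$.

Let $\Sigma:=\na u_j/|\na u_j|$ on $Q_j\cap\{\na u_j\ne0\}$ for each $j$, and $\Sigma:=0$ elsewhere. For $K>0$, the load $\LL(u):=K\int_\Om\Sigma:\na u\,dx$ belongs to $(W^{1,1})^*$, and
\[
m_{\ep_j}(\LL)\le\EE_{\ep_j}(u_j)-\LL(u_j)\le C(1+K)+(3M-cK)\,|Q_j|\log\tau_j .
\]
For $K>3M/c$, the right side tends to $-\infty$.
\end{proof}

\begin{remark}
The competitors in (iii) satisfy $\det(I+\ep\na u)\ge1-\ep$. So (iii) and the negative part of Corollary \ref{cor:p} persist if the density is changed on $\{\det F<1/2\}$, for instance to make it blow up as $\det F\to0$.
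\end{remark}

\begin{remark}\label{rem:gap}
Theorem \ref{thm:main} is false if (H2) with $q=2$ is weakened to $c|E|^r-C\le V(E)\le C(1+|E|^2)$, for any $1<r<2$. To see this, let $P(E):=E_{12}^2-E_{11}E_{22}$ and, for $K>0$,
\[
V(E):=|E|^r+KP(E)^+,\qquad V_n(E):=|E|^r+K\min\{P(E)^+,n|E|^r\}.
\]
Take $\pa_D\Om=\pa\Om$ and $h$ linear with gradient $\diag(1,-1,0,\dots,0)$. The function $P(\sym F)$ is the sum of a null Lagrangian and a convex function. Hence $m(0)\ge K|\Om|$.

On the other hand, two rank-one splittings of the first two diagonal entries give
\[
(b,-b)=\tfrac12(0,-b)+\tfrac14(2b,0)+\tfrac14(2b,-2b).
\]
Iterate this $k$ times, starting from $b=1$. The function $P$ vanishes at every atom except one, which has mass $4^{-k}$ and norm $2^k\sqrt2$. So the integral of $V_n$ against the laminate is at most $C_r(1+Kn2^{(r-2)k})$. Taking $k$ large and using (A7), we find $u_n\in W^{1,\infty}_h$ with $\fint_\Om V_n(e(u_n))\,dx\le2C_r$.

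Now set $W_\ep(F):=\ep^2V_{n(\ep)}((\sqrt{F^TF}-I)/\ep)$ for $\det F>0$, and $W_\ep(F):=+\infty$ otherwise, where $n(\ep)\to\infty$ slowly. Then $f_\ep\to V$ locally uniformly, and (C$_{\log}$) holds because $f_\ep\ge\delta_\ep^r$. However, $\limsup_\ep m_\ep(0)\le2C_r|\Om|$, which is less than $m(0)$ when $K>2C_r$.
\end{remark}

\section{Equiintegrability and strong convergence}\label{sec:strong}

A sequence $u_j\wto u$ in $LD$ with finite energies is a \emph{recovery sequence} if $\EE_{\ep_j}(u_j)\to\overline\EE(u)<\infty$. The convergent subsequences of almost minimizers are of this kind. For $1<p<2$, the equiintegrability of $|\na u_j|^2$ on the sets $\{|\na u_j|\le\ep_j^{-1/2}\}$ was left undecided in \cite[Section 5]{ABK}. The next theorem gives it on the larger sets $\{|\na u_j|\le\ep_j^{-1}\}$. It also sharpens the strong convergence result of that section and extends it to $p=1$.

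\begin{theorem}\label{thm:strong}
Assume {\rm(H1)--(H3)} and \eqref{eq:gp} with $1\le p\le2$. Let $\{u_j\}$ be a recovery sequence for $u$. Then the sequences $\{f_{\ep_j}(\na u_j)\}$ and $\{\ep_j^{-2}g_p(\ep_j|\na u_j|)\}$ are equiintegrable. If moreover $f-\beta|\cdot|^2$ is quasiconvex for some $\beta>0$, then
\begin{equation}\label{eq:modular}
\frac1{\ep_j^2}\int_\Om g_p(\ep_j|\na u_j-\na u|)\,dx\to0 ,
\end{equation}
and in particular $u_j\to u$ strongly in $W^{1,p}$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:gp} forces $q\ge2$. It suffices to prove the assertions along a subsequence of any given subsequence. We may therefore use the maps $w_j$ of Lemma \ref{lem:dec} and the functions $r_j$ of \eqref{eq:rj}. We know that $r_j^-\to0$ in $L^1$, and (A6) gives $\limsup_j\int_\Om r_j\,dx\le0$. Hence $r_j\to0$ in $L^1$. It follows that $\{f_{\ep_j}(\na u_j)\}$ is equiintegrable and that $\int_\Om f(\na w_j)\,dx\to\overline\EE(u)$.

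Put $\delta_j:=\delta_{\ep_j}(\na u_j)$. By \eqref{eq:gp}, the sequence $\ep_j^{-2}g_p(\ep_j\delta_j)$ is equiintegrable too. Since $|\{\ep_j\delta_j\ge1\}|\to0$, estimate \eqref{eq:trunc} gives
\begin{equation}\label{eq:Nsmall}
\ep_j^{-2}\Big(|N_j|+\int_\Om|\ep_j\na u_j-\ep_j\na\tilde u_j|^p\,dx\Big)\to0 .
\end{equation}
Consequently $\delta_{\ep_j}(\na\tilde u_j)^2\le C\ep_j^{-2}(g_p(\ep_j\delta_j)+1_{N_j})$ is equiintegrable. By the last statement of (A3), there are matrices $B_j$ such that $\{|\na\tilde u_j-B_j|^2\}$ is equiintegrable. Since $\na\tilde u_j-\na w_j\to0$ in measure, the $B_j$ are bounded. Hence $\na\tilde u_j-\na w_j\to0$ in $L^2$. Combining this with \eqref{eq:Nsmall}, we get
\begin{equation}\label{eq:modw}
\ep_j^{-2}\int_\Om g_p(\ep_j|\na u_j-\na w_j|)\,dx\to0 .
\end{equation}
This proves the second equiintegrability assertion, because $\{|\na w_j|^2\}$ is equiintegrable.

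Suppose now that $G:=f-\beta|\cdot|^2$ is quasiconvex, so that $f=f^{qc}$. Apply (A6) to $\max\{G,-k\}+k$ and let $k\to\infty$, using the equiintegrability of $\{|\na w_j|^2\}$. This gives $\liminf_j\int_\Om G(\na w_j)\,dx\ge\int_\Om G(\na u)\,dx$. Since $\int_\Om f(\na w_j)\,dx\to\int_\Om f(\na u)\,dx$, we obtain $\limsup_j\|\na w_j\|_2\le\|\na u\|_2$. So $\na w_j\to\na u$ in $L^2$, and \eqref{eq:modular} follows from \eqref{eq:modw}. The last assertion follows from the inequality $t^p\le\eta^p+\eta^{p-2}\ep^{-2}g_p(\ep t)$, valid for $\eta,\ep\in(0,1]$.
\end{proof}

\section{Appendix}

We state the known results used above. The domain $\Om$ is as in Section \ref{sec:main}.

\smallskip\noindent
{\bf(A1) The space $LD$} \cite{Te,Ba}. The space $LD$ embeds continuously in $L^{d/(d-1)}$ and compactly in $L^1$. The trace operator extends continuously from $LD$ to $L^1(\pa\Om)$. By the usual compactness argument, $\|u\|_{LD}\le C(\|e(u)\|_1+\|u\|_{L^1(\pa_D\Om)})$.

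\smallskip\noindent
{\bf(A2) Korn inequalities} \cite[Theorem 3.3]{Ci}; see also \cite{BCD}. For $u\in W^{1,\infty}$, and more generally for $u\in W^{1,q}$ with $1<q<\infty$,
\[
\min_{S=-S^T}\|\na u-S\|_q\le C\|e(u)\|_q,\qquad
\min_{S=-S^T}\|\na u-S\|_1\le C\|e(u)\|_{L\log L}.
\]
If $u$ and $e(u)$ belong to $L^q$, then $u\in W^{1,q}$. Iterating this with the Sobolev embedding shows that $u\in LD$ and $e(u)\in L^q$ suffice. On $W^{1,q}_h$ one has $\|u\|_{W^{1,q}}\le C(1+\|e(u)\|_q)$. The norm of $L\log L$ is the Luxemburg norm of $A(t)=t\log(e+t)$. It satisfies $\|g\|_{L\log L}\le1+\int_\Om A(|g|)\,dx$, and it tends to zero when this integral does.

\smallskip\noindent
{\bf(A3) Truncation and rigidity} \cite[Proposition A.1 and Theorem 3.1]{FJM}. For $v\in W^{1,1}(\Om,\RR^d)$ and $\lambda>0$ there is a Lipschitz map $\tilde v$ with
\[
|\na\tilde v|\le C\lambda,\qquad|\{v\ne\tilde v\}|\le\frac C\lambda\int_{\{|\na v|>\lambda\}}|\na v|\,dx .
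\]
For $v\in W^{1,2}(\Om,\RR^d)$ there is $R\in SO(d)$ with $\|\na v-R\|_2\le C\|\dist(\na v,SO(d))\|_2$. If $\{\ep_j^{-2}\dist^2(\na v_j,SO(d))\}$ is equiintegrable, then so is $\{\ep_j^{-2}|\na v_j-R_j|^2\}$ for suitable $R_j\in SO(d)$ \cite[Corollary 4.2]{CDM14}.

\smallskip\noindent
{\bf(A4) A singular integral} \cite[Chapter II]{St}. For fields $a:\RR^d\to\Rds$ let
\[
\mathcal Ta:=\na\Delta^{-1}(2\operatorname{div}a-\na\tr a).
\]
This is a combination of second-order Riesz transforms. It is therefore bounded on $L^q(\RR^d)$ for $1<q<\infty$ and of weak type $(1,1)$. For $a\in L^q$, the field $\mathcal Ta$ is a gradient. The identity $\Delta y=2\operatorname{div}e(y)-\na\tr e(y)$ and mollification show that $\mathcal Te(y)=\na y$ for every compactly supported $y\in W^{1,1}(\RR^d,\RR^d)$.

\smallskip\noindent
{\bf(A5) Decomposition} \cite[Lemma 1.2]{FMP}. Let $\{z_j\}$ be bounded in $W^{1,q}(\Om,\RR^d)$, with $1<q<\infty$. Along a subsequence there are $w_j$, bounded in $W^{1,q}$, such that $\{|\na w_j|^q\}$ is equiintegrable and $|\{w_j\ne z_j\text{ or }\na w_j\ne\na z_j\}|\to0$.

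\smallskip\noindent
{\bf(A6) Semicontinuity and relaxation} \cite{AF}, \cite[Theorem 9.1]{Da}. Let $f$ be continuous with $0\le f\le C(1+|\cdot|^q)$. Then $u\mapsto\int_\Om f^{qc}(\na u)\,dx$ is sequentially weakly lower semicontinuous on $W^{1,q}$. For each $u\in W^{1,q}$ there are $y_k\in u+W^{1,q}_0$ with $y_k\to u$ in $L^q$ and $\int_\Om f(\na y_k)\,dx\to\int_\Om f^{qc}(\na u)\,dx$.

\smallskip\noindent
{\bf(A7) Laminates} \cite[Lemma 2.2]{KMSX}. Let $\nu$ be obtained from the Dirac mass at $F_0$ by finitely many splittings along rank-one segments, and let $U$ be a bounded Lipschitz domain. There are $\varphi_k\in W^{1,\infty}_0(U,\RR^d)$ such that $\fint_Ug(F_0+\na\varphi_k)\,dx\to\int g\,d\nu$ for every continuous $g:\Rd\to\RR$.

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi, N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

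\bibitem{ABK} V.~Agostiniani, T.~Blass, K.~Koumatos, \emph{From nonlinear to linearized elasticity via $\Gamma$-convergence: the case of multiwell energies satisfying weak coercivity conditions}, Math. Models Methods Appl. Sci. 25 (2015), 1--38; arXiv:1308.3994.

\bibitem{ADD} V.~Agostiniani, G.~Dal Maso, A.~DeSimone, \emph{Linear elasticity obtained from finite elasticity by $\Gamma$-convergence under weak coerciveness conditions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 715--735.

\bibitem{ACFS} S.~Almi, M.~Caponi, M.~Friedrich, F.~Solombrino, \emph{Geometric rigidity on Sobolev spaces with variable exponent and applications}, arXiv:2305.00740.

\bibitem{Ba} J.-F.~Babadjian, \emph{Traces of functions of bounded deformation}, Indiana Univ. Math. J. 64 (2015), 1271--1290.

\bibitem{BCD} D.~Breit, A.~Cianchi, L.~Diening, \emph{Trace-free Korn inequalities in Orlicz spaces}, SIAM J. Math. Anal. 49 (2017), 2496--2526.

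\bibitem{Ci} A.~Cianchi, \emph{Korn type inequalities in Orlicz spaces}, J. Funct. Anal. 267 (2014), 2313--2352.

\bibitem{CDM14} S.~Conti, G.~Dolzmann, S.~M\"uller, \emph{Korn's second inequality and geometric rigidity with mixed growth conditions}, Calc. Var. Partial Differential Equations 50 (2014), 437--454.

\bibitem{CDM26} S.~Conti, G.~Dolzmann, S.~M\"uller, \emph{Uniform $W^{2,m}$ approximation of almost isometric maps}, arXiv:2609.37249.

\bibitem{CFM} S.~Conti, D.~Faraco, F.~Maggi, \emph{A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions}, Arch. Ration. Mech. Anal. 175 (2005), 287--300.

\bibitem{Da} B.~Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem{DNP} G.~Dal Maso, M.~Negri, D.~Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. 10 (2002), 165--183.

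\bibitem{DeTe} A.~DeSimone, L.~Teresi, \emph{Elastic energies for nematic elastomers}, Eur. Phys. J. E 29 (2009), 191--204.

\bibitem{FMP} I.~Fonseca, S.~M\"uller, P.~Pedregal, \emph{Analysis of concentration and oscillation effects generated by gradients}, SIAM J. Math. Anal. 29 (1998), 736--756.

\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{JS14} M.~Jesenko, B.~Schmidt, \emph{Closure and commutability results for $\Gamma$-limits and the geometric linearization and homogenization of multi-well energy functionals}, arXiv:1308.0963.

\bibitem{JS21} M.~Jesenko, B.~Schmidt, \emph{Geometric linearization of theories for incompressible elastic materials and applications}, arXiv:2004.11271.

\bibitem{KMSX} B.~Kleiner, S.~M\"uller, L.~Sz\'ekelyhidi Jr., X.~Xie, \emph{Rigidity of Euclidean product structure: breakdown for low Sobolev exponents}, arXiv:2403.20265.

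\bibitem{Kohn} R.~V.~Kohn, \emph{New integral estimates for deformations in terms of their nonlinear strains}, Arch. Rational Mech. Anal. 78 (1982), 131--172.

\bibitem{Kr} J.~Kristensen, \emph{Lower semicontinuity in spaces of weakly differentiable functions}, Math. Ann. 313 (1999), 653--710.

\bibitem{MaPe} E.~Mainini, D.~Percivale, \emph{Linearization of elasticity models for incompressible materials}, arXiv:2004.09286.

\bibitem{MP} S.~M\"uller, M.~Palombaro, \emph{Derivation of a rod theory for biphase materials with dislocations at the interface}, Calc. Var. Partial Differential Equations 48 (2013), 315--335; arXiv:1201.4290.

\bibitem{Sch} B.~Schmidt, \emph{Linear $\Gamma$-limits of multiwell energies in nonlinear elasticity theory}, Contin. Mech. Thermodyn. 20 (2008), 375--396.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

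\bibitem{Te} R.~Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.

\end{thebibliography}

\end{document}
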